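\documentclass[11pt]{article}
\usepackage[numbers]{natbib}
\usepackage{fullpage,times,mathtools,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prb}{\mathbf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ppp}{\ensuremath{\mathrm{PPP}}}
\newcommand{\bin}{\ensuremath{\mathrm{BIN}}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rmye}{\mathcal{R}^{\scriptscriptstyle\mathcal M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{What is the best way to sell an app? Let the buyer pay it off}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A consumer uses a product repeatedly, and each use changes his private value for the next one. Chawla, Devanur, Karlin and Sivan compared buy-it-now and pay-per-play pricing for such a consumer. They asked for the optimal mechanism and its dependence on his risk aversion. We give an exact answer, for every horizon and every level of risk aversion in their model of risk, when the value follows a geometric random walk and the logarithms of the initial value and of the steps have log-concave distributions.

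The optimal mechanism is an installment plan. The buyer makes a down payment and is quoted a balance. Before each use he pays any amount between a minimum and the whole balance, and paying more lowers the next balance. His best response is to pay what the current use is worth to him. No randomized or history-dependent mechanism earns more. In particular, this solves the problem of repeated sales under ex-post individual rationality for this class of correlated values.

We also determine the cost of risk aversion. For $T$ uses and a martingale value with volatility $\sigma$, the optimal revenue from an infinitely risk averse buyer is asymptotic to $(2T/\pi\sigma)^{2/3}$ times his mean initial value. A risk neutral buyer yields $\Theta(T)$. Posted prices, with or without free trials, earn only $O(\sqrt T)$ from the infinitely risk averse buyer.
\end{abstract}

\thispagestyle{empty}
\newpage
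\setcounter{page}{1}

\section{Introduction}
\label{sec:intro}
Someone who downloads a game knows how much he wants to play it now, but not how much he will want to play it after fifty sessions. \citet{CDKS14} model such a consumer by a random process $V_0,V_1,\ldots$, where $V_t$ is his value for one more use after $t$ uses. They compare a one-time ``Buy-It-Now'' (\bin) price with ``Pay-Per-Play'' (\ppp) prices and with free trials. The comparison turns on risk. A \bin\ price asks the buyer to pay for value that may never arrive, and a buyer who tolerates only a limited loss will refuse a high one. The first open problem in their paper is to find the optimal mechanism as a function of the buyer's risk aversion. They also ask about prices that vary over time, about drift and large steps, and about offering \bin\ and \ppp\ together.

The problem combines two difficulties. Values are \emph{persistent}, so a buyer who lies once has private information about the whole future. And losses are \emph{limited}, so the seller cannot recover the buyer's future information rents through an up-front fee. There is a well-developed theory for either difficulty alone. When both are present, the exact solutions we know of are for two stages or for two possible values.

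We solve the problem for the \emph{geometric walk model}, in which each use multiplies the value by an independent random factor. The factors may have any drift, need not be close to $1$, may change their distribution from use to use, and may be $0$ with some probability. We assume that the logarithms of $V_0$ and of the non-zero factors have log-concave distributions. Uniform, exponential, gamma, lognormal and Pareto laws with finite mean all qualify. The model contains geometric Brownian motion observed at discrete times, and the binary value model of~\cite{CDKS14} when the duration of interest is independent of $V_0$. It is the multiplicative counterpart of their additive walk on $[0,1]$, which it does not contain.

Our results are as follows. Here $T$ is the number of uses and $L$ is the largest loss that the buyer tolerates.
\begin{itemize}
\item {\bf Installment plans.} We construct a deterministic scheme that resembles a credit card, with a balance and a minimum payment. The balance serves as a standing \bin\ price and the minimum payment as a \ppp\ price, and every payment in between is allowed. A fully forward-looking buyer can do no better than to pay his current value, capped at the balance, and to quit when his value falls below the minimum. He needs no forecast to do this. (Theorem~\ref{thm:plan})

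\item {\bf The optimal mechanism for every risk profile.} For every $T$ and $L$, one such plan is exactly optimal among all mechanisms. Risk aversion and the distribution of $V_0$ affect only two numbers, the down payment and the opening balance. Either the plan is a \bin\ price, or the down payment is exactly $L$. For $L=0$ we obtain the optimal ex-post individually rational mechanism. (Theorem~\ref{thm:main})

\item {\bf The cost of risk aversion.} For i.i.d.\ steps with mean $1$ and $L=o(T^{2/3})$, the optimal revenue is $(1+o(1))(2T/\pi\sigma)^{2/3}\,\E[V_0]$, whatever the distribution of $V_0$. The order $T^{2/3}$ persists without log-concavity, for instance for steps $1\pm\delta$, and installment plans still attain it. (Theorems~\ref{thm:law} and~\ref{thm:general})

\item {\bf The limits of \bin\ and \ppp.} For log-concave steps as above and $L=0$, every schedule of posted \ppp\ and \bin\ prices earns $O(\sqrt T)$, a vanishing fraction of the optimum. A single \bin\ price is asymptotically optimal when $L\gg T^{2/3}$, and earns a vanishing fraction when $L\ll T^{2/3}$. (Theorem~\ref{thm:posted} and Corollary~\ref{cor:bin})
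\end{itemize}

The proof of optimality rests on one tradeoff. The more use a buyer is promised, the more sensitive his utility is to his value, and so the more expected utility he needs as a cushion against bad news. In the geometric model this sensitivity also determines the welfare. We show that installment plans trace out the exact frontier between sensitivity and cushion. The main step is a comparison (Lemma~\ref{lem:runs}) that carries the frontier back through a random step.

\paragraph{Related Work.}
A later version of~\cite{CDKS14} shows that a free trial followed by a constant price earns a constant fraction of the welfare for a class of martingales~\cite{CDKS16}. By Theorem~\ref{thm:law}, no mechanism does so for geometric martingales and an infinitely risk averse buyer.

For risk neutral buyers, optimal dynamic mechanisms are known in many settings~\cite{BB84,CL00,ES07,KLN13,PST14}, including geometric Brownian motion~\cite{BS15}. The deviation behind our inequality~\eqref{eq:IC}, in which the buyer misreports once and then reports his shocks truthfully, comes from this literature. So does the idea of tracking utility together with marginal utility; see also~\cite{W11}. \citet{BL19} show that solutions derived from local incentive constraints often violate the global ones. We verify all incentive constraints directly.

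Under ex-post individual rationality, \citet{KS15} and \citet{BCW20} study two-stage screening. \citet{PPPR16} allow correlated values. They prove hardness for deterministic mechanisms, and give a linear program for randomized ones whose size grows with the number of value histories. For \emph{independent} values, \citet{ADH16} and \citet{MPTZ16} characterize optimal mechanisms by a scalar state. Charging the buyer his full current value, and working backwards with a tradeoff between welfare and utility, are both features of~\cite{ADH16}. Independence matters there because it makes all types agree on the worth of a continuation, which fails in our model.

Balances and eventual ownership also appear in contracting with a cash-constrained agent whose shocks are independent~\cite{CH06,DF07,KLT13,KS25}. The closest work allows persistence with \emph{two} types~\cite{T05,FK19,KL21}. In particular, Tchistyi's credit line~\cite{T05}, whose interest rate rises with the balance, is a relative of our plan. We know of no earlier exact solution under ex-post individual rationality with a continuum of persistent, randomly evolving values and an arbitrary horizon.

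\section{Model \& Preliminaries}
\label{sec:prelim}
\paragraph{Basic Setup.} A seller with zero cost faces one buyer for rounds $t=0,\ldots,T-1$. At the start of round $t$ the buyer privately learns his value $V_t$ for a use in that round. The law of the process is public. We write $X_t\in\{0,1\}$ for the use and $p_t$ for the payment in round $t$. The seller maximizes $\E[\sum_t p_t]$.

\paragraph{Buyer's value evolution.} We have $V_t=V_{t-1}\xi_t$, where $V_0>0$ and the \emph{steps} $\xi_t\ge0$ are independent, with finite positive means. Call a positive random variable \emph{tame} if it has finite mean and its logarithm is constant or has a log-concave density. In the {\bf geometric walk model}, $V_0$ is tame, and each $\xi_t$ is tame conditioned on $\xi_t>0$. The event $\xi_t=0$ means that the buyer loses interest. Unlimited use from round $t$ on is worth $C_tV_t$ in expectation, where $C_{T-1}=1$ and $C_t=1+\E[\xi_{t+1}]C_{t+1}$.

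\paragraph{Selling mechanisms.} The seller commits to an arbitrary protocol, which the buyer may decline. In each round it can exchange messages, move money in either direction, and set $X_t$, using the whole history and random coins independent of the values. Total payments are assumed integrable. In~\cite{CDKS14} the value changes only with use, so the process ends in the first round with $X_t=0$. Our upper bounds hold even if the value keeps evolving and the seller may resume later, as in repeated sales~\cite{PPPR16,ADH16}. Our mechanism never resumes, so the results apply to both settings.

\paragraph{Buyer's purchase behavior and risk aversion.} We use the $\alpha$-risk averse buyer of~\cite{CDKS14}, and write $L=1/\alpha$ for his \emph{loss limit}. A strategy is \emph{safe} if, for every $t$, the future utility $\sum_{s\ge t}(V_sX_s-p_s)$ is at least $-L$ with probability $1$. After every history the buyer maximizes expected utility among safe strategies, breaking ties in the seller's favor. Thus $L=0$ is infinite risk aversion and $L=\infty$ is risk neutrality. We take $L<\infty$ unless stated otherwise, and write $\opt_L$ for the supremum of the revenue over all mechanisms.

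\paragraph{Constraints on every mechanism.} Fix a mechanism and the buyer's response. Define his \emph{cushion} $U_t$ and, when $V_t>0$, his \emph{promised use} $Z_t$ by
\[
U_t=L+\E\Big[\sum_{s\ge0}(V_sX_s-p_s)\,\Big|\,V_0,\ldots,V_t\Big],\qquad
Z_t=\frac1{V_t}\,\E\Big[\sum_{s\ge t}V_sX_s\,\Big|\,V_0,\ldots,V_t\Big].
\]
Safety, the option to decline, and the definitions give, respectively,
\begin{equation}\label{eq:IR}
U_t\ge0,\qquad U_0\ge L,\qquad \text{revenue}=L+\E[V_0Z_0-U_0].
\end{equation}
Now fix $V_0,\ldots,V_{t-1}$ and view $U_t,Z_t$ as functions of $V_t$. A buyer with value $v'$ can behave from now on as if his values were scaled by $v/v'$, where $0<v<v'$. He then gets the uses and payments of type $v$, with values that are at least as high on every path. So this deviation is safe, and
\begin{equation}\label{eq:IC}
U_t(v')\ge U_t(v)+(v'-v)Z_t(v)\qquad\text{for } 0<v<v'.
\end{equation}
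We need this only for almost every history, and for $v,v'$ in a set of full conditional probability. Our upper bounds on $\opt_L$ use nothing about the buyer beyond \eqref{eq:IR} and~\eqref{eq:IC}. With $L=0$, both also hold in every incentive compatible and ex-post individually rational mechanism.

\paragraph{Monopoly price.} Let $\mu$ maximize $p\,\Prb[V_0\ge p]$, and let $\rmye$ be the maximum. No truthful, individually rational mechanism for a single use earns more than $\rmye$~\cite{M81}.

\section{Installment plans}
\label{sec:plan}
This section constructs the mechanism. It does not use tameness.

\begin{definition}
An \emph{installment plan} has a down payment $A\ge0$, an opening balance $B\ge0$, and for each round a minimum rate $m_t\in(0,1]$ and a decreasing function $h_t:[m_t,1]\to[0,\infty]$ with $h_t(1)=0$. The buyer pays $A$ in round $0$ to join. In round $t$, with balance $b\in(0,\infty)$, he either quits for good, or pays any $p\in[m_tb,\,b]$ and uses the product. The balance then becomes $b\,h_t(p/b)$. At balance $0$ all remaining uses are free, and at balance $\infty$ none is offered.
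\end{definition}

A buyer who quits owes nothing. The case $B=0$ is \bin\ at price $A$. We say that the buyer \emph{pays his value} if he pays $\min(V_t,b)$ when $V_t\ge m_tb$, and quits otherwise. Apart from the down payment, this never costs him more than a use is worth.

Let $g_t(v)$ and $P_t(v)$ be the expected future utility and payment of a buyer who enters round $t$ with value $v$ and balance $1$, and pays his value. With balance $b$ they are $b\,g_t(v/b)$ and $b\,P_t(v/b)$. Both functions vanish on $[0,m_t)$. For $v\ge1$ we have $g_t(v)=C_tv-1$ and $P_t(v)=1$.

We define $m_t$ and $h_t$ backwards in time. Put
\[
\bar g_t(x)=\E[g_{t+1}(x\xi_{t+1})],\qquad \bar P_t(x)=\E[P_{t+1}(x\xi_{t+1})],
\]
with $\bar g_{T-1}=\bar P_{T-1}=0$, and set
\begin{equation}\label{eq:def}
a_t(x)=\exp\Big(-\int_x^\infty\frac{\bar P_t(s)\,ds}{s\,(s+\bar P_t(s))}\Big),\qquad m_t=a_t(0),\qquad h_t(p)=\frac{p}{x_t(p)},
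\end{equation}
where $x_t(p)$ is the largest $x\in[0,\infty]$ with $a_t(x)=p$. From now on, ``the plan $(A,B)$'' uses these $m_t$ and $h_t$. They depend only on the laws of the steps.

\begin{theorem}\label{thm:plan}
Equation~\eqref{eq:def} defines an installment plan. In every round, at every value and balance, paying his value maximizes the buyer's expected future utility among all strategies, safe or not. Moreover, $g_t$ is convex, $P_t$ is non-decreasing and right-continuous, and $P_t(v)=vg_t'(v)-g_t(v)$, where $g_t'$ is the right derivative.
\end{theorem}
\begin{proof}
Assume the theorem for later rounds, and drop the subscript $t$ from $\bar g,\bar P,a$. The last identity of the theorem gives $g_{t+1}(v)=v\int_0^vP_{t+1}(s)s^{-2}ds$. Averaging over the step,
\begin{equation}\label{eq:gbar}
\frac{\bar g(x)}x=\int_0^x\frac{\bar P(s)}{s^2}\,ds,\qquad \int_0^\infty\frac{\bar P(s)}{s^2}\,ds=C_t-1.
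\end{equation}
This is also true for $t=T-1$. Hence $m_t\ge e^{-(C_t-1)}>0$. The function $\bar P$ is non-decreasing and right-continuous, so \eqref{eq:gbar} also shows that $\bar P(x)/x\to0$ as $x\to0$.

{\bf The buyer's choice.} By scaling, take the balance to be $1$. A buyer with value $v$ who leaves round $t$ with balance $\beta\in[0,\infty]$ gets, from the later rounds, at best
\[
W(v,\beta)=v\int_0^{v/\beta}\frac{\bar P(s)}{s^2}\,ds=\int_\beta^\infty\bar P(v/b)\,db .
\]
Every option other than quitting has the form ``pay $a(x)$ and move to balance $\beta(x)=a(x)/x$'' for some $x\in[0,\infty]$. The functions $a$ and $\beta$ are locally Lipschitz on $(0,\infty)$, and \eqref{eq:def} gives, almost everywhere,
\[
\beta'(x)=-\frac{\beta(x)}{x+\bar P(x)}<0,\qquad a'(x)=|\beta'(x)|\,\bar P(x).
\]
In particular $h_t$ is decreasing. The utility of option $x$ is continuous on $[0,\infty]$, and
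\[
\frac{d}{dx}\Big[v-a(x)+W(v,\beta(x))\Big]=|\beta'(x)|\left[\bar P\Big(\frac{v}{\beta(x)}\Big)-\bar P\Big(\frac{a(x)}{\beta(x)}\Big)\right].
\]
So it is non-decreasing while $a(x)\le v$ and non-increasing once $a(x)\ge v$. If $v\ge m_t$, the best option is to pay $\min(v,1)$, and its utility is non-negative. If $v<m_t$, every option gives at most $v-m_t+W(v,\infty)=v-m_t<0$, so it is best to quit.

{\bf Regularity.} For $v\in[m_t,1)$ and $x=x_t(v)$, the buyer pays $v$ and moves to balance $v/x$. Therefore
\begin{equation}\label{eq:rec}
\frac{g_t(v)}v=\frac{\bar g(x)}x,\qquad \frac{P_t(v)}v=1+\frac{\bar P(x)}x,
\end{equation}
where the ratios on the right are read as $0$ at $x=0$. The function $a$ is constant until $\bar P$ becomes positive and strictly increasing afterwards. So $x_t$ is continuous and increasing on $[m_t,1)$, and $P_t$ is right-continuous.

A strategy, viewed as a function of the future steps, has expected utility affine in $v$. As $g_t$ is the maximum of these functions, it is convex. The optimal strategy at $v$ has slope $(g_t(v)+P_t(v))/v$, which is thus a subgradient. Being right-continuous in $v$, it is the right derivative. Finally, $vg_t'(v)-g_t(v)$ is non-decreasing by convexity.
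\end{proof}

\begin{remark}
If the value never changes, \eqref{eq:def} gives $m_t=1/(T-t)$ and $h_t(p)=1-p$. These are ordinary interest-free installments with the option of paying early.
\end{remark}

\section{The geometric walk model}
\label{sec:geo}
We now assume that the steps are tame when positive, and compare installment plans with all other mechanisms. Appendix~\ref{sec:app} treats general steps.

\subsection{Notation and basic facts}
Fix a round $t$. For $b>0$ let $G_b(v)=b\,g_t(v/b)$ be the buyer's utility at balance $b$. For $b\le0$ let $G_b(v)=C_tv-b$. The second formula also holds for $0<b\le v$, so $G_b(v)$ is continuous in $b\in\R$.

By~\eqref{eq:gbar}, the ratio $\bar g_t(x)/x$ rises continuously from $0$ to $C_t-1$, strictly so once it is positive. We can therefore define the \emph{frontier} $\psi_t$ on $(0,\infty)$ by
\begin{equation}\label{eq:psi}
\psi_t\Big(\frac{\bar g_t(x)}x\Big)=1+\frac{\bar g_t(x)+\bar P_t(x)}x\quad\text{if }\bar g_t(x)>0,\qquad\quad \psi_t(u)=C_t\quad\text{if }u\ge C_t-1 .
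\end{equation}
We will see that $\psi_t$ is non-decreasing, and we set $\psi_t(0)=\psi_t(0+)$. Equation~\eqref{eq:rec} and the formula for $b\le v$ give
\begin{equation}\label{eq:tight}
G_b'(v)=\psi_t\big(G_b(v)/v\big)\qquad\text{whenever }G_b(v)>0 .
\end{equation}
Our goal is to show that every mechanism has $Z_t\le\psi_t(U_t/V_t)$.

The next lemma will be applied to the difference between an arbitrary cushion and that of a plan. If a smooth function with mean zero under a log-concave law changes sign just once, from positive to negative, then its derivative has non-positive mean. That is a standard single-crossing fact~\cite{K68}. We must also allow crossings in the other direction, since~\eqref{eq:IC} lets the cushion jump upwards.

\begin{lemma}\label{lem:runs}
Let $Y$ have a log-concave density $q$, and let $D$ be the interior of its support. Let $d:D\to\R$ be the sum of a non-decreasing function and a locally Lipschitz function. Suppose $d(Y)$ and $f(Y)$ are integrable, $\E[d(Y)]=0$, and outside a null set of points:
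\begin{enumerate}
\item[(i)] $f(y)\le d'(y)$;
\item[(ii)] if $y<y'$ and $d(y)<0<d(y')$, then $f(y')/d(y')\le f(y)/d(y)$.
\end{enumerate}
Then $\E[f(Y)]\le0$.
\end{lemma}
\begin{proof}
We have $d(y-)\le d(y)\le d(y+)$. So $d$ stays positive just to the right of a point where it is positive, and negative just to the left of a point where it is negative. Hence the components of $\{d>0\}$ and of $\{d<0\}$ are countably many intervals of positive length. Call them positive and negative \emph{runs}. For a run $S$ let
\[
r(S)=\int_Sfq\Big/\int_Sd\,q .
\]
We claim that $r(S)\le r(S')$ for every positive run $S$ and negative run $S'$.

If $S'$ lies to the left of $S$, this follows from (ii), because $r$ is an average of $f/d$ with weights $|d|q$.

Suppose $S$ lies to the left of $S'$. Let $c$ be the right end of $S$ and $c'\ge c$ the left end of $S'$. Both are in $D$. By maximality of the runs, $d(c-)\le d(c)\le0$ and $d(c'+)\ge d(c')\ge0$. The density $q$ is locally Lipschitz on $D$, and $s=-q'/q$, defined using right derivatives, is non-decreasing. The singular part of the distributional derivative of $d$ is non-negative. So for $y$ in the interior of $S$, (i) and integration by parts give
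\[
\int_y^cfq\ \le\ q(c)d(c-)-q(y)d(y+)+\int_y^cs\,d\,q\ \le\ s(c)\int_y^cd\,q .
\]
Likewise, for $y$ in the interior of $S'$, where $d$ is negative,
\[
\int_{c'}^yfq\ \le\ q(y)d(y-)-q(c')d(c'+)+\int_{c'}^ys\,d\,q\ \le\ s(c')\int_{c'}^yd\,q .
\]
Letting $y$ tend to the other end of each run yields $r(S)\le s(c)\le s(c')\le r(S')$. This proves the claim.

Since $\E[d(Y)]=0$, there are runs of both signs or none at all. So some real $\lambda$ is at least the ratio of every positive run and at most that of every negative run. Then $\int_Sfq\le\lambda\int_Sd\,q$ for every run $S$. On $\{d=0\}$ we have $f\le d'=0$ almost everywhere. Summing, $\E[f(Y)]\le\lambda\,\E[d(Y)]=0$.
\end{proof}

Let $X$ be a positive random variable. Call a pair of functions $(U,Z)$ \emph{$t$-feasible} for $X$ if, for all $v<v'$ in a set that carries $X$,
\[
U(v')\ge U(v)+(v'-v)Z(v),
\]
and on that set $U\ge0$ and $0\le Z(v)\le\psi_t(U(v)/v)$. The next lemma says that for a given expected cushion, a plan gives the most welfare.

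\begin{lemma}\label{lem:compare}
Suppose $\psi_t$ is concave and non-decreasing. Let $X$ be tame, let $\ell\ge0$, and put $H_b=\max(\ell,G_b)$. If $(U,Z)$ is $t$-feasible for $X$, with $U\ge\ell$ and $\ell<\E[U(X)]<\infty$, then for some $b\in\R$,
\[
\E[U(X)]=\E[H_b(X)]\qquad\text{and}\qquad\E[XZ(X)]\le\E[XH_b'(X)] .
\]
\end{lemma}
\begin{proof}
As $b$ runs over $\R$, the mean $\E[H_b(X)]$ moves continuously from $\infty$ to $\ell$. Choose $b$ to satisfy the equality. If $X$ is a constant $v$, then $H_b(v)=U(v)>\ell$, and $Z(v)\le\psi_t(U(v)/v)=H_b'(v)$ by~\eqref{eq:tight}.

Otherwise, extend $U$ to a non-decreasing function on the interior of the support of $X$. Then $U'\ge Z$ almost everywhere. Writing $v=e^y$, apply Lemma~\ref{lem:runs} to
\[
Y=\log X,\qquad d(y)=U(v)-H_b(v),\qquad f(y)=v\,\big(Z(v)-H_b'(v)\big).
\]
We have $|f|\le C_tv$, and (i) holds. For (ii), suppose $d(y)<0$. Then $H_b(v)>\ell$, so $H_b(w)=G_b(w)>0$ for every $w\ge v$. For such $w$ let $\kappa(w)$ be the right derivative of $\psi_t$ at $G_b(w)/w$. Feasibility, \eqref{eq:tight} and concavity give
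\[
f(\log w)\le w\big[\psi_t(U(w)/w)-\psi_t(G_b(w)/w)\big]\le\kappa(w)\,d(\log w).
\]
The function $\kappa$ is non-increasing. Indeed, $G_b(w)/w$ is non-decreasing if $b>0$, and $\kappa=0$ if $b\le0$. So if $y'>y$ and $d(y')>0$, then $f(y')/d(y')\le\kappa(e^{y'})\le\kappa(e^y)\le f(y)/d(y)$.
\end{proof}

\begin{lemma}\label{lem:frontier}
Each $\psi_t$ is concave and non-decreasing. For any distribution of $V_0$ and any mechanism, $Z_t\le\psi_t(U_t/V_t)$ almost surely on $\{V_t>0\}$.
\end{lemma}
\begin{proof}
For $t=T-1$ we have $\psi_t\equiv1$ and $Z_t\le1$. Assume the lemma for $t+1$, and write $\xi=\xi_{t+1}$. Consider the pairs that are $(t+1)$-feasible for $\xi$ conditioned on $\xi>0$. We claim that for $u>0$,
\begin{equation}\label{eq:max}
\psi_t(u)=1+\max\big\{\E[\xi Z(\xi);\,\xi>0]\ :\ (U,Z)\text{ feasible},\ \E[U(\xi);\,\xi>0]=u\big\}.
\end{equation}
By Lemma~\ref{lem:compare} with $\ell=0$, it suffices to consider the pairs $(G_b,G_b')$ of round $t+1$. These are feasible by convexity, \eqref{eq:tight} and right-continuity. If $b=1/x>0$, then $u=\bar g_t(x)/x$ and the objective is $(\bar g_t(x)+\bar P_t(x))/x$. If $b\le0$, then $u\ge C_t-1$ and the objective is $C_t-1$. Every $u>0$ arises from some $b$, so \eqref{eq:max} follows from~\eqref{eq:psi}.

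Since $\psi_{t+1}$ is concave and non-decreasing, feasible pairs are closed under convex combinations and under adding a positive constant to $U$. So \eqref{eq:max} shows that $\psi_t$ is concave and non-decreasing. It also shows that $1+\E[\xi Z(\xi);\xi>0]\le\psi_t(u)$ for every feasible pair with $\E[U(\xi);\xi>0]\le u$. For $u=0$, add $\eps$ to $U$ and let $\eps\to0$.

Now fix a mechanism and a history with $V_t=v>0$. By \eqref{eq:IR}, \eqref{eq:IC} and the induction hypothesis, the pair $U(x)=U_{t+1}(vx)/v$, $Z(x)=Z_{t+1}(vx)$ is feasible. As $U_{t+1}\ge0$ also when $\xi=0$, we have $\E[U(\xi);\xi>0]\le U_t/v$. As $X_t\le1$, we have $Z_t\le1+\E[\xi Z(\xi);\xi>0]$. Hence $Z_t\le\psi_t(U_t/v)$.
\end{proof}

\subsection{Installment plans are optimal for every risk profile}

\begin{theorem}\label{thm:main}
In the geometric walk model, for every horizon $T$ and every loss limit $L\in[0,\infty)$, some plan $(A,B)$ earns exactly $\opt_L$. It can be chosen so that either $A=L$, or $B=0$ and $A\le L$.
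\end{theorem}
\begin{proof}
Take $G_b$ in round $0$ and $H_b=\max(L,G_b)$. Define
\[
\Pi_b(v)=L+vH_b'(v)-H_b(v),\qquad \mathcal R(b)=\E[\Pi_b(V_0)].
\]

\noindent{\bf Revenue of any mechanism.} We may assume $\E[U_0]<\infty$. By \eqref{eq:IR}, \eqref{eq:IC} and Lemma~\ref{lem:frontier}, for each $\eps>0$ the pair $(U_0+\eps,Z_0)$ satisfies the hypotheses of Lemma~\ref{lem:compare} with $X=V_0$ and $\ell=L$. So the revenue is at most $\mathcal R(b)+\eps$ for some $b$. Thus $\opt_L\le\sup_b\mathcal R(b)$. For $b\le-L$ we have $\mathcal R(b)=L+b$, so the supremum can be restricted to $b\ge-L$.

\noindent{\bf Revenue of the plans.} For $b>0$ offer the plan $(L,b)$, and for $b\in[-L,0]$ offer the plan $(L+b,0)$. By Theorem~\ref{thm:plan}, in both cases joining is worth $G_b(v)-L$ to a buyer with $V_0=v$. So it is optimal among all strategies to join if and only if $G_b(v)\ge L$, and then to pay one's value. This strategy is safe, because the down payment is at most $L$ and no later payment exceeds the current value. A buyer who joins pays $L+bP_0(v/b)$ in expectation if $b>0$, and $L+b$ if $b\le0$. In all cases, including that of a buyer who stays out, the expected payment is $\Pi_b(v)$. So the plan earns $\mathcal R(b)$.

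\noindent{\bf The supremum is attained.} The function $P_0$ is non-decreasing and right-continuous, and $G_b(v)$ is continuous in $b$. So the formulas above show that $\Pi_b(v)$ is upper semicontinuous in $b\ge-L$. It lies in $[0,C_0v]$ and vanishes for $b>v/m_0$. By Fatou's lemma and dominated convergence, $\mathcal R$ is upper semicontinuous and tends to $0$ at infinity. Being non-negative, it has a maximum.
\end{proof}

\begin{remark}
For $L=0$ the plan is deterministic, never pays the buyer, and gives him non-negative utility in every round. His strategy is optimal against unsafe deviations too. So the plan is optimal among incentive compatible mechanisms under ex-post individual rationality, whether this is required of each round or only of the total. It also earns the same revenue from buyers with any loss limit. It therefore maximizes the worst-case revenue of a seller who does not know $L$.
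\end{remark}

\begin{remark}
The function $(H_b-L)/C_0$ is the utility function of a truthful single-use mechanism, so $\mathcal R(b)\le C_0\rmye$. Hence \bin\ at price $C_0\mu$ is optimal once $L\ge C_0\mu$. It is also optimal for $L=\infty$, where~\eqref{eq:IC} holds in both directions and Myerson's bound applies directly. This agrees with the known risk neutral solution~\cite{KLN13,BS15}.
\end{remark}

\begin{remark}
Suppose the horizon is infinite and $\sum_t\E[V_t]<\infty$. If $Z_t$ counts only the first $T$ rounds, the inequalities in \eqref{eq:IR} and~\eqref{eq:IC} still hold. So the best $T$-round plan is within $\sum_{t\ge T}\E[V_t]$ of the optimal revenue.
\end{remark}

\subsection{Risk aversion reduces the optimal revenue to order $T^{2/3}$}
\label{sec:law}
For the rest of Section~\ref{sec:geo} the steps are i.i.d.\ copies of a fixed $\xi$ with mean $1$, which is tame and non-constant when positive. The value is then a martingale, and the total expected value is $T\,\E[V_0]$. Let $\eta$ be the size-biased logarithm of a step, defined by
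\[
\E[\phi(\eta)]=\E[\xi\,\phi(\log\xi);\,\xi>0]\quad\text{for bounded }\phi,
\]
and let $\sigma^2=\Var\eta$. For lognormal steps, $\sigma^2$ is the variance of $\log\xi$. The variable $\eta$ has a log-concave density, and hence moments of all orders.

The functions of Section~\ref{sec:plan} now depend only on the number $n=T-t$ of remaining rounds, and $C_t=n$. Put
\[
\gamma_n(y)=e^{-y}g_t(e^y),\qquad I_n(u)=\psi_t(u)-u .
\]
The function $\gamma_n$ is Lipschitz and rises from $0$ to $n$. Its right derivative $\gamma_n'(y)=e^{-y}P_t(e^y)$ is the buyer's expected payment per unit of current value. By~\eqref{eq:tight}, $\gamma_n'=I_n(\gamma_n)$ wherever $\gamma_n>0$. The function $I_n$ is continuous and positive on $(0,n)$. Equation~\eqref{eq:psi} becomes
\begin{equation}\label{eq:I}
I_{n+1}(u)=1+\E[\gamma_n'(y+\eta)]\qquad\text{when }u=\E[\gamma_n(y+\eta)]\in(0,n).
\end{equation}
So $I_{n+1}\ge1$ on $(0,n)$. For $u\ge n$ we have $I_{n+1}(u)=n+1-u\le1$. We analyze this recursion by comparing $I_n$ with smooth functions.

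\begin{lemma}\label{lem:step}
Let $k:\R\to\R$ be smooth and bounded, with its first three derivatives bounded. Let $J(u)=T^{2/3}k(u/T)$, and suppose that $D=\{J>0\}$ is an interval. Put
\[
J^+(u)=J(u)+1+\frac{\sigma^2}2\,(k^2k'')(u/T).
\]
\begin{enumerate}
\item[(a)] If $D=\R$ and $I_n\le J$ on $(0,n)$, then $I_{n+1}\le J^++O(T^{-1/3})$ on $(0,n)$.
\item[(b)] If $D\subseteq(0,n)$ and $I_n\ge J$ on $D$, then $I_{n+1}\ge J^+-O(T^{-1/3})$ on $D$.
\end{enumerate}
The implied constants depend only on the law of $\eta$ and the bounds on $k,k',k'',k'''$.
\end{lemma}
\begin{proof}
Fix $u\in D\cap(0,n)$, and choose $y$ with $\E[\gamma_n(y+\eta)]=u$. Let $\Gamma$ be a solution of $\Gamma'=J(\Gamma)$ with values in $D$. It is an increasing bijection from $\R$ to $D$. Translate it so that $\E[\Gamma(y+\eta)]=u$.

In case (a), $\Gamma^{-1}(\gamma_n(s))-s$ is non-increasing in $s$. So $d=\gamma_n-\Gamma$ is never negative to the left of a point where it is positive. Lemma~\ref{lem:runs} with $f=d'$ gives $\E[\gamma_n'(y+\eta)]\le\E[\Gamma'(y+\eta)]$. In case (b), $\gamma_n^{-1}(\Gamma(s))-s$ is non-increasing, and $d=\Gamma-\gamma_n$ gives the reverse inequality. By~\eqref{eq:I}, it remains to estimate $\E[\Gamma'(y+\eta)]$.

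For $1\le i\le4$, the $i$th derivative of $\Gamma$ is $O(T^{1-i/3})$. Also $\Gamma''=JJ'$ and $\Gamma'''=JJ'^2+J^2J''$, with the right sides evaluated at $\Gamma$. Let $w=\Gamma(y+\E\eta)$. Taylor expansion around $y+\E\eta$ gives
\begin{align*}
u&=w+\tfrac{\sigma^2}2\,(JJ')(w)+O(1),\\
\E[\Gamma'(y+\eta)]&=J(w)+\tfrac{\sigma^2}2\,(JJ'^2+J^2J'')(w)+O(T^{-1/3}).
\end{align*}
We have $u-w=O(T^{1/3})$, $J'=O(T^{-1/3})$ and $J''=O(T^{-4/3})$. So the first line gives
\[
J(u)=J(w)+\tfrac{\sigma^2}2\,(JJ'^2)(w)+O(T^{-1/3}).
\]
Finally, $(J^2J'')(w)=(k^2k'')(w/T)=(k^2k'')(u/T)+O(T^{-2/3})$. Together these give $1+\E[\Gamma'(y+\eta)]=J^+(u)+O(T^{-1/3})$.
\end{proof}

\begin{theorem}\label{thm:law}
Fix any distribution of $V_0$ with finite mean, tame or not. If $T\to\infty$ and $L=o(T^{2/3})$, then
\[
\opt_L=(1+o(1))\left(\frac{2T}{\pi\sigma}\right)^{2/3}\E[V_0],
\]
and a plan with no down payment achieves this revenue.
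\end{theorem}
\begin{proof}
Lemma~\ref{lem:step} suggests solving $\frac{\sigma^2}2j^2j''=-1$ on $(0,1)$, with $j=0$ at both ends. Let $K=(2/\pi\sigma)^{2/3}$, and define $j$ by the cycloid
\[
j\Big(\frac{s-\sin s}{2\pi}\Big)=K\sin^2\frac s2,\qquad 0<s<2\pi .
\]
Then $j'=\pi K\cot(s/2)$ and $j''=-\pi^2K/(2\sin^4(s/2))$. So $j^2j''=-\pi^2K^3/2=-2/\sigma^2$, as required. The maximum is $j(1/2)=K$. Fix a small $\eps>0$, and let $T$ be large.

\noindent{\bf Upper bound.} Let $k(r)=(1+2\eps)\,j\big(\frac{r+\eps}{1+2\eps}\big)$ on $[0,1]$. Extend $k$ to $\R$ as in Lemma~\ref{lem:step}, with $\inf k>0$. Then $J\ge1$ everywhere, and $J^+=J-2\eps$ on $[0,T]$. We have $I_1\le1$, and $I_{n+1}\le1$ on $[n,\infty)$. So Lemma~\ref{lem:step}(a) and induction give $I_n\le J$ for all $n\le T$. Since $I_T\le0$ on $[T,\infty)$,
\begin{equation}\label{eq:supI}
\sup I_T\le(1+2\eps)KT^{2/3}.
\end{equation}
By \eqref{eq:IR} and Lemma~\ref{lem:frontier}, every mechanism earns at most $L+\E[V_0]\sup I_T$.

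\noindent{\bf Lower bound.} Choose $k_0$ smooth and bounded, with bounded derivatives, equal to $(1-2\eps)\,j\big(\frac{r-\eps}{1-2\eps}\big)$ wherever that is defined and exceeds $\eps/2$, and less than $\eps$ elsewhere. For $c\in[\eps,K]$ let $k_c=k_0-c$ and $J_c(u)=T^{2/3}k_c(u/T)$. The set $\{J_c>0\}$ is a possibly empty subinterval of $D_0=(\eps T,(1-\eps)T)$. Where $k_c>0$ we have
\[
\tfrac{\sigma^2}2k_c^2k_c''\ge\tfrac{\sigma^2}2k_0^2k_0''=-(1-2\eps).
\]
Suppose $n\ge(1-\eps)T$ and $I_n\ge J_c$ on $D_0$. Then $I_{n+1}\ge J_c+\eps$ on $D_0$. This follows from Lemma~\ref{lem:step}(b) where $J_c>0$, uniformly in $c$, and from $I_{n+1}\ge1$ elsewhere. So each round lowers $c$ by $\eps T^{-2/3}$. At $n=\lceil(1-\eps)T\rceil$ the hypothesis holds with $c=K$, because $J_K\le0$. After $O(T^{2/3}/\eps)$ more rounds it holds with $c=\eps$. Hence $I_T\ge J_\eps$ on $D_0$.

It follows that $\gamma_T'(y)\ge(K-O(\eps))T^{2/3}$ whenever $|\gamma_T(y)-T/2|\le\eps T$. By~\eqref{eq:supI}, these $y$ form an interval of length $\Omega(\eps T^{1/3})$. Choose $B$ so that $-\log B$ is its midpoint. As the length tends to infinity, the plan $(0,B)$ earns
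\[
\E\big[V_0\,\gamma_T'(\log V_0-\log B)\big]\ge(K-O(\eps))\,T^{2/3}\,(\E[V_0]-o(1)).
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

\subsection{Comparing the optimum with \bin\ and \ppp}
A \emph{posted price scheme} fixes in advance, for each round, a price for one use and a price for all remaining uses. Both lie in $[0,\infty]$. This class contains \bin, \ppp\ with time-varying prices, either one after a free trial, and the rent-to-own scheme of~\cite{CDKS14}. Let $\theta<1$ be the essential infimum of $\xi$.

\begin{theorem}\label{thm:posted}
With an infinitely risk averse buyer, every posted price scheme earns at most
\[
\frac{2}{1-\theta}\Big(1+\frac{2\sqrt T}\sigma\Big)\E[V_0]=O(T^{-1/6})\cdot\opt_0 .
\]
\end{theorem}
\begin{proof}
With positive probability, all remaining steps are arbitrarily close to $\theta$. So paying $p$ in round $t$ is safe only if $p\le V_t/(1-\theta)$. Each of the two prices of round $t$ therefore earns at most $\frac1{1-\theta}\sup_r r\,\Prb[V_t\ge r]$. For $t=0$ the supremum is at most $\E[V_0]$. For $t\ge1$, let $S_t$ be a sum of $t$ independent copies of $\eta$. With $y=\log(r/v)$,
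\[
r\,\Prb[V_t\ge r\mid V_0=v]=v\,\E\big[e^{y-S_t};\,S_t\ge y\big]\le\frac{v}{\sigma\sqrt t}.
\]
Here we used that $S_t$ is log-concave, and that a log-concave density with variance $1$ is bounded by $1$ \cite[Lemma~5.5]{LV07}. Now average over $V_0$ and sum over $t$.
\end{proof}

\begin{corollary}\label{cor:bin}
Fix a tame $V_0$. As $T\to\infty$, we have $\opt_L=\Theta(T^{2/3}+\min(L,T))$, uniformly in $L$. The best \bin\ price earns $(1-o(1))\opt_L$ if $L/T^{2/3}\to\infty$, and $o(\opt_L)$ if $L/T^{2/3}\to0$.
\end{corollary}
\begin{proof}
Any \bin\ price $p\le L$ is safe. So \bin\ earns at least $Q=\max_{p\le L}p\,\Prb[TV_0\ge p]=\Theta(\min(L,T))$. In the optimal plan of Theorem~\ref{thm:main}, only buyers with $TV_0\ge A$ join, so the down payments bring at most $Q$. The installments bring at most $\E[V_0]\sup I_T=O(T^{2/3})$. Thus $Q\le\opt_L\le Q+O(T^{2/3})$. The plan of Theorem~\ref{thm:law} earns $\Omega(T^{2/3})$ for every $L$. Finally, a safe \bin\ payment is at most $L+V_0/(1-\theta)$.
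\end{proof}

\section{Conclusions}
\label{sec:con}
For a value that follows a geometric walk with log-concave steps, the seller should offer \bin\ and \ppp\ together with every payment in between, and let today's payment set tomorrow's prices. The buyer's tolerance for loss is used once, as a down payment. After that he never pays more than a use is worth.

Several questions remain. (1) What is the optimal mechanism for the additive walk of~\cite{CDKS14}? There the sensitivity of utility no longer determines welfare, so the frontier has one more dimension. (2) What replaces the single plan when the steps or the initial value are not tame? (3) What happens when the buyer has a concave utility function, or when each use has a cost to the seller? (4) If the loss limit is private and drawn from a known distribution, is a menu of plans optimal?

\appendix
\section{Walks with general steps}
\label{sec:app}
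Without log-concavity we do not claim exact optimality. However, installment plans remain optimal up to a factor that does not depend on $T$. This covers the walk whose steps are $1\pm\delta$ with equal probability. We define $\eta$ and $\gamma_n$ as in Section~\ref{sec:law}.

\begin{theorem}\label{thm:general}
Fix any distribution of $V_0$ with finite mean. Let the steps be i.i.d.\ with mean $1$, and suppose $\eta$ has variance $\sigma^2\in(0,\infty)$. Then $\opt_0=O(T^{2/3})$. Moreover, for some $n\le T$, a plan for the first $n$ uses with no down payment earns $\Omega(T^{2/3})$.
\end{theorem}
\begin{proof}
{\bf Upper bound.} Fix a mechanism. When $V_t>0$, put $u_t=\min(U_t/V_t,T)$ and $r_t=Z_t-u_t$. Since $Z_t\le T$, inequality~\eqref{eq:IC} remains true with $V_tu_t$ in place of $U_t$. It then reads
\begin{equation}\label{eq:spread}
u_t(v')-u_t(v)\ge(1-v/v')\,r_t(v)\qquad\text{for }v<v'.
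\end{equation}
Let $M=\Lambda T^{2/3}$ for a large constant $\Lambda$, and let $J(u)=M(2-u^2/T^2)$. For large $T$, the function $u+J(u)$ is non-decreasing on $[0,T]$. We show by backward induction that $r_t\le J(u_t)$. By~\eqref{eq:IR}, this bounds the revenue by $2M\,\E[V_0]$.

The last round is clear, since $Z_{T-1}\le1$. Fix a history up to round $t$, and let $u,r$ denote $u_{t+1},r_{t+1}$ evaluated at $V_te^\eta$. Then $\E[u]\le u_t$ and $Z_t\le1+\E[u]+\E[r]$. So it suffices to show that $\E[r]\le J(\E[u])-1$. Let $s=J(u)-r$, which is non-negative by induction. We have
\[
\E[r]=J(\E[u])-\frac M{T^2}\Var u-\E[s].
\]
If $\E[s]\ge1$ we are done. Otherwise, choose $y_0$ and $c>0$, depending only on $\eta$, such that $\eta\le y_0$ and $\eta\ge y_0+c$ each have probability at least $c$. Since $J\ge M$, Markov's inequality gives $\Prb[r<M/2]\le2/M\le c/2$. So with probability at least $c/2$, both $\eta\le y_0$ and $r\ge M/2$. Applying~\eqref{eq:spread} to two independent copies of $\eta$,
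\[
\Var u\ge\frac{c^2}2\,(1-e^{-c})^2\,\frac{M^2}4 .
\]
As $M^3/T^2=\Lambda^3$, a large enough $\Lambda$ makes $(M/T^2)\Var u\ge1$.

\noindent{\bf Lower bound.} Now let $M=\max_{n\le T}\sup_y\gamma_n'(y)$, so that $M\ge1$. With the best $n$ and a suitable opening balance, a buyer with $V_0=\mu$ pays arbitrarily close to $M\mu$ in expectation. By Theorem~\ref{thm:plan}, higher types pay no less. The revenue can thus be brought arbitrarily close to $M\rmye$ or above. It remains to show $M=\Omega(T^{2/3})$, and we may assume $M\le T^{3/4}$.

Let $\bar\gamma_n(y)=\E[\gamma_n(y+\eta)]$. Let $\phi_n(y)=\log a_t(e^y)$, where $t=T-n-1$. By \eqref{eq:def} and~\eqref{eq:rec},
\[
0\le\phi_n'=\frac{\bar\gamma_n'}{1+\bar\gamma_n'}\le\rho:=\frac M{M+1},\qquad \gamma_{n+1}(\phi_n(y))=\bar\gamma_n(y).
\]
So $\phi_n$ carries the measure with density $\bar\gamma_n'$ to the measure with density $\gamma_{n+1}'$ on $(-\infty,0)$.

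Put $N=\lfloor T/2\rfloor$. Draw $Y_N$ from the density $\gamma_N'/N$, and set $Y_{n+1}=\phi_n(Y_n-\eta_n)$, where the $\eta_n$ are independent copies of $\eta$. By induction, $Y_n$ has density at most $\gamma_n'/N\le M/N$. Hence $\Var Y_T\ge N^2/(12M^2)$, the uniform law being the extreme case.

On the other hand, $\phi_n$ is $\rho$-Lipschitz, so $\Var Y_{n+1}\le\rho^2(\Var Y_n+\sigma^2)$. The function $\gamma_N'$ vanishes below $-N$, by the bound on $m_t$ after~\eqref{eq:gbar}, and equals $e^{-y}$ for $y\ge0$. Thus $\Var Y_N=O(T^2)$, and
\[
\frac{N^2}{12M^2}\le\Var Y_T\le\frac{\rho^2\sigma^2}{1-\rho^2}+\rho^{T}\,O(T^2)\le\frac{\sigma^2M}2+o(1).
\]
This gives $M=\Omega(T^{2/3})$.
\end{proof}

\end{document}
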